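\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\A{\mathcal A}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\de{\delta}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\one{\mathbf1}
\newcommand\ind{\operatorname{ind}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\spec{\operatorname{spec}}
\newcommand\Del{\operatorname{Del}}
\newcommand\Ins{\operatorname{Ins}}
\newcommand\HS{{\mathrm{HS}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
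\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and Palm measures for Landau levels]
{Rigidity and Palm measures for determinantal point processes of Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Each Landau level of a magnetic Schr\"odinger operator on a surface gives rise to a determinantal point process. The lowest levels of the Euclidean and hyperbolic planes produce the Ginibre and Bergman processes. The former is number rigid, while the latter are equivalent to all their reduced Palm measures. The known proofs of this equivalence rely on holomorphic functions and do not apply to a higher level.

We consider an arbitrary noncompact simply connected surface of bounded geometry in a strong constant magnetic field, and establish the following dichotomy: the process of any finite collection of Landau bands is number rigid if and only if Brownian motion on the surface is recurrent. In the transient case, for real-analytic data, the process is equivalent to all its reduced Palm measures and is insertion and deletion tolerant. We prove the same equivalence for every Landau level of the hyperbolic plane, at any field strength, and for the affine ensembles attached to general wavelets.

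The absence of rigidity comes from a general criterion, which is formulated in terms of a Fredholm index.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Determinantal measures and rigidity}

Let $E$ be a connected noncompact manifold, $\mu$ be a measure on $E$ with a smooth positive density, and $\Om$ be the space of locally finite subsets of $E$. Let $L\subset L^2(E,\mu)$ be a closed subspace whose orthogonal projection $K$ is locally of trace class. We denote by $M[L]$ the probability measure on $\Om$ with the correlation functions
$$
\rho_n(x_1,\dots,x_n)=\det[K(x_i,x_j)]_{i,j=1}^n, \qquad n=1,2,\dots;
$$
see \cite{Ma}, \cite{So}, \cite{ST}.

Following Ghosh and Peres \cite{GP}, a probability measure $M$ on $\Om$ is called (number) \emph{rigid} if the number of particles in any relatively compact Borel set is almost surely determined by the configuration outside that set. The \emph{reduced Palm measure} $M(x_1,\dots,x_n)$ of order $n$ is obtained by conditioning on the presence of particles at $x_1,\dots,x_n$ and then erasing them. Rigidity makes Palm measures of different orders mutually singular \cite{Gh}, \cite{BQ}. At the opposite extreme, all of them may be equivalent to $M$ itself.

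\subsection{The holomorphic case}

Both extremes occur when $L$ consists of holomorphic functions.

\smallskip

$\bullet$ The Fock space gives the Ginibre process. It is rigid \cite{GP}, and two of its Palm measures are equivalent precisely when they have the same order (Osada and Shirai \cite{OS}).

$\bullet$ The Bergman space of the disc gives a process that is insertion and deletion tolerant (Holroyd and Soo \cite{HS}). Equivalence with all Palm measures was proved by Bufetov and Qiu \cite{BQ} for weighted Bergman spaces on the disc, and by Bufetov, Fan and Qiu \cite{BFQ} for domains that carry a nonconstant bounded holomorphic function. For radial weights see also Ghosh and Krishnapur \cite{GK}.

$\bullet$ Hyperbolicity of $E$ alone does not decide the matter: some infinite-dimensional subspaces of the Bergman space give rigid processes (Qiu and Wang \cite{QW}).

\smallskip

The argument of \cite{HS} uses a realization by zeros of a Gaussian analytic function. Those of \cite{BQ} and \cite{BFQ} use the invariance of $L$ under multiplication by bounded holomorphic functions.

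\subsection{The Landau measures and the affine ensembles}

The Fock space and the standard weighted Bergman spaces are the lowest eigenspaces of the Laplacian with a constant magnetic field on the Euclidean and hyperbolic planes. The processes of the other eigenspaces, the \emph{higher Landau levels}, were studied by Shirai \cite{Sh} in the Euclidean case and by Demni and Lazag \cite{DL} in the hyperbolic case. They have been generalized in two directions. On a manifold of bounded geometry, the levels broaden into bands, and the corresponding processes were introduced by Kordyukov \cite{Ko}. On the hyperbolic plane, a level may be replaced by the range of a continuous wavelet transform, which leads to the \emph{affine ensembles} of Abreu, Balazs and Jak\v si\'c \cite{ABJ}.

Our problem is to decide which of these processes on surfaces are rigid and which are equivalent to their Palm measures. As far as we know, it has remained open already for the first excited level of the hyperbolic plane. That space is not invariant under multiplication by bounded holomorphic functions, so the methods just listed are not available.

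\subsection{Twisting and the index}

If $u$ is a measurable function with $|u|\equiv1$, then
\begin{equation}\label{eq1.A}
M[uL]=M[L],
\end{equation}
because $u$ cancels in the correlation functions. Bufetov and Olshanski \cite{BO} used \eqref{eq1.A} in their study of the gamma kernel, where they compared measures by identifying a subspace of finite codimension in one space with a twist of another space. We apply this technique to a single space, and we only ask for an approximate identification. In the simplest case, we need an orthonormal basis $g_0,g_1,\dots$ of $L$ such that
\begin{equation}\label{eq1.B}
\sum_{m=0}^\infty\Vert ug_m-g_{m+1}\Vert^2<\infty.
\end{equation}
In general, the commutator $[u,K]$ has to be Hilbert--Schmidt, and the operator $KuK$ on $L$ has to have a nonzero Fredholm index. Theorem \ref{thm5.A} says that then $M[L]$ is not rigid. If, in addition, the functions in $L$ have a unique continuation property, then $M[L]$ is equivalent to all its Palm measures.

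For Landau levels we take $u=z/|z|$, where $z$ is a conformal coordinate. This is Laughlin's insertion of a flux quantum \cite{La}. The index is, up to sign, the Hall conductance \cite{ASS}, \cite{BES}, and it has long been known to be nonzero for the levels of the Euclidean and hyperbolic planes; see \cite{AP}, \cite{LT}. Thus the index does not distinguish between the two planes. What does is the Hilbert--Schmidt condition: the Dirichlet integral of $u$ near infinity diverges on the plane and converges on the disc.

\subsection{The main result}

Let $S$ be a complete noncompact simply connected surface with bounded curvature and positive injectivity radius. Consider on $S$ a Schr\"odinger operator with a strong constant magnetic field and a bounded potential, and let $M$ be the determinantal measure of a nonempty finite collection of its Landau bands. Our main result, Theorem \ref{thm7.A}, states that
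$$
M \text{ is rigid} \quad\Longleftrightarrow\quad S \text{ is conformally equivalent to } \C.
$$
The condition on the right means that Brownian motion on $S$ is recurrent. For real-analytic data the theorem also classifies the Palm measures. In the recurrent case, two of them are equivalent if their orders agree and are mutually singular otherwise. In the transient case they are all equivalent to $M$.

On the hyperbolic plane the field need not be strong, and all the processes of \cite{DL} are covered (Theorem \ref{thm7.B}). The affine ensembles are treated in Theorem \ref{thm6.A}, under mild conditions on the wavelet. We do not compute the Radon--Nikod\'ym derivatives, and our criterion says nothing about projections of index zero.

\section{Preliminaries on the measures $M[L]$}

\subsection{Locally finite and continuous subspaces}

By a subspace we always mean a closed subspace of $L^2(E,\mu)$. The orthogonal projection onto $L$ is denoted by $K^L$, or by $K$ if no confusion can arise. We fix relatively compact open sets $\La_1\subset\La_2\subset\dots$ exhausting $E$. Configurations are identified with counting measures, and weak convergence refers to the vague topology on the space of locally finite counting measures.

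We call $L$ \emph{locally finite} if $\one_{\La_k}K$ is Hilbert--Schmidt for every $k$. Then $M[L]$ exists and is characterized by the formula
\begin{equation}\label{eq2.A}
\int\prod_{x\in\om}(1+g(x))\,M[L](d\om)=\det(1+gK\one_{\La_k}),
\end{equation}
where $g$ is any continuous function supported in $\La_k$ with $-1<g\le0$; see \cite{So}, \cite{ST}. Integrals of this form determine any finite measure on $\Om$. We will use two standard facts.

\smallskip

$\bullet$ If $L$ has a finite orthonormal basis $f_1,\dots,f_n$, then $M[L]$ is the image of the measure $|\Psi_L|^2\mu^{\otimes n}$ on $E^n$, where $\Psi_L:=(n!)^{-1/2}\det[f_i(x_j)]$.

$\bullet$ If $L_1\subset L_2\subset\dots$ have dense union in a locally finite subspace $L$, then $M[L_n]\to M[L]$ weakly. Indeed, $\one_{\La_k}(K^L-K^{L_n})\one_{\La_k}\to0$ in the trace norm.

\smallskip

We call $L$ \emph{continuous} if its elements are continuous functions and $f(x)=(f,k_x)$ for a norm continuous map $x\mapsto k_x\in L$. Such a space is locally finite, and its subspaces are continuous as well.

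Let $L$ be continuous and $M=M[L]$. If $\mathbf x=(x_1,\dots,x_n)$ and $\rho_n(\mathbf x)>0$, then the functions of $L$ vanishing at $x_1,\dots,x_n$ form a subspace $L(\mathbf x)$ of codimension $n$. By the theorem of Shirai and Takahashi \cite{ST}, $M(\mathbf x):=M[L(\mathbf x)]$ is a version of the reduced Palm measure. That is, for every Borel function $F\ge0$,
\begin{equation}\label{eq2.B}
\int\sum_{\mathbf x}F(\mathbf x,\om\setminus\mathbf x)\,M(d\om)
=\int\rho_n(\mathbf x)\int F(\mathbf x,\om)\,M(\mathbf x)(d\om)\,\mu^{\otimes n}(d\mathbf x),
\end{equation}
where the sum is over $n$-tuples of distinct points of $\om$. We always use this version.

\subsection{Deletion and insertion of a particle}

For a Borel measure $M$ on $\Om$, not necessarily finite, define two new measures by
\begin{gather*}
(\Del M)(\A):=\int\sum_{x\in\om}\one_\A(\om\setminus\{x\})\,M(d\om),\\
(\Ins M)(\A):=\int\int_E\one_\A(\om\cup\{x\})\,\mu(dx)\,M(d\om).
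\end{gather*}
We write $M\ll M'$ if every $M'$-null set is $M$-null, and $M\sim M'$ if the converse holds too. The operations $\Del$ and $\Ins$ are given by nonnegative kernels, so they preserve the relations $\le$ and $\ll$.

A probability measure $M$ is \emph{deletion tolerant} in the sense of \cite{HS} if $\Del M\ll M$, and \emph{insertion tolerant} if $\Ins M\ll M$.

After inserting a particle one may delete any of the old ones. Hence $\Ins\Del M\le\Del\Ins M$, and by induction
\begin{equation}\label{eq2.C}
\Ins^n\Del^nM\le(\Ins\Del)^nM, \qquad n=1,2,\dots\,.
\end{equation}

\subsection{The relative index}

If $K^L-K^{L'}$ is compact, then $K^{L'}\colon L\to L'$ is a Fredholm operator. Its index is denoted by $\ind(L,L')$. It is additive,
$$
\ind(L,L'')=\ind(L,L')+\ind(L',L''),
$$
and for $L'\subset L$ it equals the codimension of $L'$; see \cite{ASS}. If $|u|\equiv1$, then $K^{uL}-K^L=[u,K]\bar u$. When this operator is compact,
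\begin{equation}\label{eq2.D}
\ind(L,uL)=\ind(K\bar uK|_L)=-\ind(KuK|_L).
\end{equation}

\begin{definition}
Two subspaces $L$ and $L'$ are \emph{close} if $K^L-K^{L'}$ is Hilbert--Schmidt and $\ind(L,L')=0$.
\end{definition}

This is an equivalence relation, and it preserves local finiteness. Two subspaces of the same finite codimension in $L$ are close. The next lemma is standard.

\begin{lemma}\label{lemma2.A}
Subspaces $L$ and $L'$ are close if and only if they have orthonormal bases $\{f_i\}$ and $\{f'_i\}$, with a common index set, such that $\sum\Vert f_i-f'_i\Vert^2<\infty$.
\end{lemma}

\begin{proof}
Write $K,K'$ for the projections. Suppose that $L$ and $L'$ are close, and let $T=K'|_L$. Since $T\colon L\to L'$ has index zero, $T=U|T|$ with a unitary $U\colon L\to L'$. The operator $(1-K')K$ is Hilbert--Schmidt, so $1-T^*T$ and $1-|T|$ are of trace class. Therefore
$$
Uf-f=U(1-|T|)f-(1-K')f, \qquad f\in L,
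$$
defines a Hilbert--Schmidt operator, and we may take $f'_i=Uf_i$.

Conversely, the bases define isometries $V,V'$ from $\ell^2$ onto $L,L'$, with $V-V'$ Hilbert--Schmidt. Then $K-K'=VV^*-V'V'^*$ is Hilbert--Schmidt, and $V'^*V$ has index zero as a compact perturbation of the identity.
\end{proof}

\section{Perturbations of the subspace $L$}

\subsection{An estimate in total variation}

For probability measures on $\Om$, set $\dist(M,M'):=\sup_\A|M(\A)-M'(\A)|$. The following lemma is an elementary form of the overlap estimate behind the Shale--Stinespring theorem \cite{SS}.

\begin{lemma}\label{lemma3.A}
Let $L$ and $L'$ be locally finite, $f_1,f_2,\dots$ be an orthonormal basis of $L$, and $f'_1,f'_2,\dots$ be any vectors with closed linear span $L'$. If
$$
\de^2:=\sum_i\Vert f_i-f'_i\Vert^2<1,
$$
then $\dist(M[L],M[L'])\le\de$.
\end{lemma}

\begin{proof}
For any square summable coefficients,
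\begin{equation}\label{eq3.A}
\Big\Vert\sum c_if'_i\Big\Vert\ge(1-\de)\Big(\sum|c_i|^2\Big)^{1/2}.
\end{equation}
So the spans $L_n,L'_n$ of the first $n$ vectors both have dimension $n$. Let $K_n,K'_n$ be their projections, $\Psi=\Psi_{L_n}$ and $\Psi'=\Psi_{L'_n}$. The operator $K_nK'_n|_{L_n}$ is a positive contraction, whence
$$
|(\Psi,\Psi')|^2=\det(K_nK'_n|_{L_n})\ge1-\sum_{i\le n}\Vert(1-K'_n)f_i\Vert^2\ge1-\de^2.
$$
By the Cauchy--Schwarz inequality,
$$
\dist(M[L_n],M[L'_n])\le\tfrac12\big\Vert|\Psi|-|\Psi'|\big\Vert\,\big\Vert|\Psi|+|\Psi'|\big\Vert=\big(1-(|\Psi|,|\Psi'|)^2\big)^{1/2}\le\de.
$$
It remains to let $n\to\infty$, since $\dist$ is lower semicontinuous under weak convergence.
\end{proof}

\subsection{Removing a vector}

For $f\in L$, let $L\ominus f$ be the orthogonal complement of $f$ in $L$.

\begin{lemma}\label{lemma3.B}
Let $L$ be continuous. For every Borel set $\A\subset\Om$ there is an operator $T_\A$ on $L$ such that $0\le T_\A\le1$,
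\begin{equation}\label{eq3.B}
(T_\A f,f)=\Vert f\Vert^2\,M[L\ominus f](\A) \quad (f\in L), \qquad \tr T_\A=(\Del M[L])(\A).
\end{equation}
If $L'\subset L$ has codimension $n$, then $M[L']\le\Del^nM[L]$.
\end{lemma}

\begin{proof}
Put $q(f):=\Vert f\Vert^2M[L\ominus f]$. Let $g$ be as in \eqref{eq2.A}; then $1+gK\one_{\La_k}$ is invertible. By the formula for the determinant of a rank one perturbation,
$$
\int\prod_{x\in\om}(1+g(x))\,q(f)(d\om)=\det(1+gK\one_{\La_k})\Big(\Vert f\Vert^2-\big((1+gK\one_{\La_k})^{-1}gf,\one_{\La_k}f\big)\Big).
$$
The right-hand side is a quadratic form in $f$. Consequently, we have the identity of measures
$$
q(f+f')+q(f-f')=2q(f)+2q(f').
$$
Moreover, $q(cf)=|c|^2q(f)$ and $0\le q(f)(\A)\le\Vert f\Vert^2$. Hence $f\mapsto q(f)(\A)$ is the quadratic form of a positive contraction $T_\A$.

Since $q(k_x)=\rho_1(x)M(x)$, formula \eqref{eq2.B} gives
$$
(\Del M[L])(\A)=\int(T_\A k_x,k_x)\,\mu(dx)=\tr T_\A.
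$$
In particular, $M[L\ominus f]\le\Del M[L]$ for $f\ne0$. The last claim follows by induction.
\end{proof}

For Palm measures, the next statement is due to Ghosh \cite{Gh} and to Bufetov and Qiu \cite{BQ}.

\begin{corollary}\label{cor3.A}
Let $L$ be continuous and $M[L]$ be rigid. If $L',L''\subset L$ have distinct finite codimensions, then $M[L']$ and $M[L'']$ are mutually singular.
\end{corollary}

\begin{proof}
There are Borel functions $N_k$ such that $\#(\om\cap\La_k)=N_k(\om\setminus\La_k)$ for all $k$ and $M[L]$-almost all $\om$. The measure $\Del^nM[L]$ is therefore carried by the set
$$
\{\om: N_k(\om\setminus\La_k)-\#(\om\cap\La_k)=n \text{ for all large } k\}.
$$
These sets are pairwise disjoint, and Lemma \ref{lemma3.B} applies.
\end{proof}

\subsection{Adding a vector}

\begin{lemma}\label{lemma3.C}
Let $L$ be locally finite and $\psi\in L^2(E,\mu)\setminus L$. Then $M[L+\C\psi]\ll\Ins M[L]$.
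\end{lemma}

\begin{proof}
\emph{Step} 1. Suppose that $\psi$ vanishes outside $\La_k$. Let $d>0$ be the distance from $\psi$ to $L$. Take an increasing sequence of finite-dimensional subspaces with dense union in $L$. If $N$ is one of them and $n=\dim N$, then expansion along a row gives
$$
|\Psi_{N+\C\psi}(x_0,\dots,x_n)|^2\le\frac{d^{-2}}{n+1}\,\Big|\sum_{i=0}^n(-1)^i\psi(x_i)\Psi_N(x_0,\dots,\wh{x_i},\dots,x_n)\Big|^2.
$$
Choose a continuous compactly supported function $\chi\ge\one_{\La_k}$ and put $w(\om):=1+\sum_{x\in\om}\chi(x)$. The sum above has at most $w(\{x_0,\dots,x_n\})$ nonzero terms. By the Cauchy--Schwarz inequality, for every bounded continuous $F\ge0$,
$$
\int\frac{F}{w}\,dM[N+\C\psi]\le d^{-2}\int\int_EF(\om+\de_x)\,|\psi(x)|^2\mu(dx)\,M[N](d\om).
$$
Both $F/w$ and the inner integral on the right are bounded continuous functions of $\om$. So the inequality persists with $L$ in place of $N$. It compares two finite measures on a metrizable space, hence extends to all Borel $F\ge0$. Since $w$ is finite, the claim follows.
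\smallskip

\emph{Step} 2. In general we may assume that $\psi$ is a unit vector orthogonal to $L$. By Lemma \ref{lemma3.A}, the measures $M[L+\C\one_{\La_k}\psi]$ converge to $M[L+\C\psi]$ in total variation. Step 1 applies to them for large $k$, and absolute continuity is preserved in the limit.
\end{proof}

\section{Absolute continuity for regular subspaces}

\subsection{Moving a particle}

\begin{definition}\label{def4.A}
An infinite-dimensional continuous subspace $L$ is \emph{regular} if it is of one of the following two types.
\smallskip

$\bullet$ \emph{Analytic type}: $E$ is a real-analytic manifold and all functions in $L$ are real-analytic.

$\bullet$ \emph{Hardy type}: $E=\{b+ia: b\in\R,\ a>0\}$, the norms $\Vert k_x\Vert$ are bounded, and for every $a>0$ the map $f\mapsto f(\,\cdot\,+ia)$ is an injection of $L$ into the Hardy space $H^\infty(\R)$.
\end{definition}

Regularity is inherited by subspaces of finite codimension. A nonzero function in a regular subspace is nonzero almost everywhere. For the Hardy type this is the uniqueness theorem of F. and M. Riesz.

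\begin{proposition}\label{prop4.A}
If $L$ is regular, then $\Ins\Del M[L]\ll M[L]$.
\end{proposition}

\begin{proof}
\emph{Step} 1. Put $M=M[L]$, choose an orthonormal basis $e_1,e_2,\dots$ of $L$, and set
$$
\la:=\sum_{i\ge1}2^{-i}M[L\ominus e_i].
$$
By \eqref{eq3.B}, $\la(\A)=0$ if and only if $T_\A=0$. Thus $\la\sim\Del M$. By polarization, $\A\mapsto(T_\A f,g)$ is a complex measure, and it has a density $t(f,g)\in L^1(\la)$. The form $t$ is sesquilinear and nonnegative, so
$$
|t(f,g)|^2\le t(f,f)\,t(g,g) \quad \text{$\la$-a.e.}, \qquad \Vert t(f,g)\Vert_{L^1(\la)}\le\Vert f\Vert\,\Vert g\Vert.
$$
Let $\tau(x,\om)$ and $F_i(x,\om)$ be jointly measurable versions of the continuous $L^1(\la)$-valued functions $t(k_x,k_x)$ and $t(e_i,k_x)$. Note that
\begin{equation}\label{eq4.A}
\int_\A F_i(x,\om)\,\la(d\om)=(T_\A e_i)(x).
\end{equation}

It suffices to prove that $\tau>0$ almost everywhere with respect to $\mu\otimes\la$. Indeed, if $M(\A)=0$, then \eqref{eq2.B} gives
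$$
\iint\one_\A(\om\cup\{x\})\,\tau(x,\om)\,\mu(dx)\,\la(d\om)=0,
$$
and positivity of $\tau$ implies $(\Ins\la)(\A)=0$. In turn, since $|F_i|^2\le t(e_i,e_i)\tau$, it suffices to prove that for almost every $(x,\om)$ at least one of the numbers $F_i(x,\om)$ is nonzero.
\smallskip

\emph{Step} 2. Let $L$ be of analytic type. Fix $x_0\in E$ and an analytic chart around it. The Taylor coefficients of $f\in L$ at $x_0$ are limits of finite differences, so by the Banach--Steinhaus theorem they have the form $(f,v_\alpha)$ with $v_\alpha\in L$. The closed, convex, balanced sets
$$
\{f\in L: |(f,v_\alpha)|\le C^{|\alpha|+1} \text{ for all } \alpha\}, \qquad C=1,2,\dots,
$$
cover $L$. By Baire's theorem, $\Vert v_\alpha\Vert\le C^{|\alpha|+1}$ for some $C$. Hence $k_x=\sum(x-x_0)^\alpha v_\alpha$ near $x_0$, and for small $\epsilon>0$ the series $\sum\epsilon^{|\alpha|}|t(e_i,v_\alpha)|$ converges $\la$-almost everywhere.

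Covering $E$ by countably many such neighbourhoods, we obtain versions of the $F_i$ that are real-analytic in $x$ for every $\om$. Let $\A$ be the set of those $\om$ for which all $F_i(\,\cdot\,,\om)$ vanish identically. By \eqref{eq4.A}, $T_\A=0$, so $\la(\A)=0$. For $\om\notin\A$, one of the functions $F_i(\,\cdot\,,\om)$ is nonzero almost everywhere, because $E$ is connected.
\smallskip

\emph{Step} 3. Let $L$ be of Hardy type. Fix $a>0$ and set
$$
G_j(b,\om):=(b+i)^{-2}F_j(b+ia,\om), \qquad j=1,2,\dots\,.
$$
These functions are integrable with respect to $db\otimes\la$. By \eqref{eq4.A}, for every $\A$ the function $\int_\A G_j(b,\om)\la(d\om)$ lies in $H^1(\R)$, so its integral against $e^{isb}$ vanishes for $s\ge0$. As $\A$ is arbitrary, for almost all $\om$ we have $\int G_j(b,\om)e^{isb}db=0$ for all rational $s\ge0$. This means that $G_j(\,\cdot\,,\om)\in H^1(\R)$.

Let $\A$ be the set of those $\om$ for which all $G_j(\,\cdot\,,\om)$ vanish almost everywhere. Then every $T_\A e_j$ vanishes on the line $\R+ia$, whence $T_\A=0$ and $\la(\A)=0$. For almost every $\om\notin\A$, one of the functions $G_j(\,\cdot\,,\om)$ is a nonzero element of $H^1(\R)$ and so is nonzero almost everywhere. Integration over $a$ completes the proof.
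\end{proof}

\subsection{Close subspaces}

\begin{theorem}\label{thm4.A}
If $L$ is regular and $\wt L$ is any subspace close to $L$, then $M[\wt L]\ll M[L]$.
\end{theorem}

\begin{proof}
Take bases $\{f_i\}$ of $L$ and $\{\wt f_i\}$ of $\wt L$ as in Lemma \ref{lemma2.A}, and put $\de_n^2:=\sum_{i>n}\Vert f_i-\wt f_i\Vert^2$. Let $L_n$ be the closed span of $f_{n+1},f_{n+2},\dots$, and
$$
\wt L_n:=\C\wt f_1+\dots+\C\wt f_n+L_n.
$$
Assume that $\de_n<1$. By Lemma \ref{lemma3.A}, $\dist(M[\wt L],M[\wt L_n])\le\de_n$. By \eqref{eq3.A}, the codimension of $L_n$ in $\wt L_n$ is exactly $n$. Applying successively Lemma \ref{lemma3.C}, Lemma \ref{lemma3.B}, inequality \eqref{eq2.C} and Proposition \ref{prop4.A}, we get
$$
M[\wt L_n]\ll\Ins^nM[L_n]\le\Ins^n\Del^nM[L]\le(\Ins\Del)^nM[L]\ll M[L].
$$
Since $\de_n\to0$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor4.A}
If $L$ is regular and $L',L''\subset L$ have the same finite codimension, then $M[L']\sim M[L'']$.
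\end{corollary}

\section{Twisting with a nonzero index}

\begin{theorem}\label{thm5.A}
Let $L$ be a continuous subspace. Suppose that there is a measurable function $u$ with $|u|\equiv1$ such that $[u,K^L]$ is Hilbert--Schmidt and $\ind(L,uL)\ne0$.

{\rm(i)} The measure $M[L]$ is not rigid.

{\rm(ii)} If $L$ is regular, then $M[L']\sim M[L]$ for every subspace $L'\subset L$ of finite codimension. In particular, $M[L]$ is equivalent to all its reduced Palm measures. Moreover, it is insertion and deletion tolerant.
\end{theorem}

\begin{remark}
The Hilbert--Schmidt condition cannot be replaced by compactness. For the Fock space and $u=z/|z|$, the commutator is compact and the index is nonzero \cite{ASS}, but the Ginibre process is rigid.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm5.A}]
Put $M=M[L]$ and $r=\ind(L,uL)$. Replacing $u$ by $\bar u$ if necessary, we may assume that $r>0$. Since $r\ne0$, the space $L$ is infinite-dimensional. Any subspace $L'\subset L$ of codimension $r$ is close to $uL$.
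\smallskip

\emph{Step} 1. Let us prove (i). By Lemma \ref{lemma2.A}, there are orthonormal bases $\{f_i\}$ of $L$ and $\{f'_i\}$ of $L'$ with $\sum\Vert uf_i-f'_i\Vert^2<\infty$. Let $N$ and $N'$ be the closed spans of the vectors $f_i$ and $f'_i$ with $i>n$. For large $n$, \eqref{eq1.A} and Lemma \ref{lemma3.A} give
$$
\dist(M[N],M[N'])=\dist(M[uN],M[N'])<1.
$$
So $M[N]$ and $M[N']$ are not mutually singular. But $N$ and $N'$ have codimensions $n$ and $n+r$ in $L$. By Corollary \ref{cor3.A}, $M$ is not rigid.
\smallskip

\emph{Step} 2. From now on $L$ is regular, and hence so is $L'$. Since $uL$ is close to $L'$ and $\bar uL'$ is close to $L$, Theorem \ref{thm4.A} yields
$$
M[L]=M[uL]\ll M[L'], \qquad M[L']=M[\bar uL']\ll M[L].
$$
Thus $M[L']\sim M$ for every $L'\subset L$ of codimension $r$.
\smallskip

\emph{Step} 3. Let us show that $M\ll M(x_1)$ for some $x_1\in E$.

The compact operator $K_k:=\one_{\La_k}K\one_{\La_k}$ has norm less than $1$, because no nonzero function in $L$ vanishes outside $\La_k$. By Macchi's formula \cite{Ma}, \cite{ST}, the law of $\om_k:=\om\cap\La_k$ has the Janossy densities
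$$
j_k(y_1,\dots,y_m)=\det(1-K_k)\det[J_k(y_s,y_t)]_{s,t=1}^m, \qquad J_k:=K_k(1-K_k)^{-1}.
$$
The kernel $J_k$ is continuous and positive semidefinite on $\La_k$. By \eqref{eq2.B}, for almost every $\mathbf x\in\La_k^n$, the Janossy densities of $\rho_n(\mathbf x)M(\mathbf x)$ on $\La_k$ are $j_k(\mathbf x,y_1,\dots,y_m)$. So, on the $\sigma$-algebra generated by $\om_k$, the absolutely continuous part of $\rho_n(\mathbf x)M(\mathbf x)$ with respect to $M$ has the density
$$
R_k(\mathbf x;\om):=j_k(\mathbf x,\om_k)/j_k(\om_k).
$$
By the martingale convergence theorem for densities, $R_k(\mathbf x;\om)$ converges $M$-almost surely to a finite limit $R(\mathbf x;\om)$, which is the density of the absolutely continuous part on the whole Borel $\sigma$-algebra.

By the Schur complement formula, $R_k(\mathbf x;\om)$ is the determinant of a positive semidefinite $n\times n$ matrix with diagonal entries $R_k(x_s;\om)$. Hadamard's inequality gives in the limit
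$$
R(x_1,\dots,x_r;\om)\le R(x_1;\om)\cdots R(x_r;\om) \qquad \text{$M$-a.s.},
$$
for almost every $(x_1,\dots,x_r)$. Choose such a tuple with $\rho_r(x_1,\dots,x_r)>0$. By Step 2 the left-hand side is positive $M$-almost surely. Hence so is $R(x_1;\om)$, which means that $M\ll M(x_1)$.
\smallskip

\emph{Step} 4. Let $M_n$ be the measure of a subspace $L_n\subset L$ of codimension $n$. By Corollary \ref{cor4.A}, its class does not depend on the choice of $L_n$. The space $L_n$ satisfies the hypotheses of (ii) with the same $u$, and $\ind(L_n,uL_n)=-n+r+n=r$. Steps 2 and 3, applied to $L_n$, give
$$
M_n\sim M_{n+r}, \qquad M_n\ll M_{n+1}, \qquad n=0,1,2,\dots\,.
$$
It follows that all the $M_n$ are equivalent.

Finally, $\Del M=\int\rho_1(x)M(x)\,\mu(dx)\ll M$. By Lemma \ref{lemma3.B} and Proposition \ref{prop4.A}, we also have $\Ins M\ll\Ins M_1\le\Ins\Del M\ll M$.
\end{proof}

\section{The affine ensembles}

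In this section $E=\{b+ia: a>0\}$ and $d\mu=a^{-2}\,db\,da$. We describe a wavelet by its Fourier transform $\psi\in L^2(\R_+)$, normalized by
\begin{equation}\label{eq6.A}
\int_0^\infty|\psi(t)|^2\,\frac{dt}t=1.
\end{equation}
The wavelet transform
$$
(Wf)(b+ia):=\sqrt{\frac a{2\pi}}\int_0^\infty f(\xi)\,\overline{\psi(a\xi)}\,e^{ib\xi}\,d\xi
$$
is an isometry of $L^2(\R_+)$ into $L^2(E,\mu)$. Its range $L_\psi$ is a continuous subspace with $K(x,x)\equiv\Vert\psi\Vert^2/2\pi$. The measure $M[L_\psi]$ is the affine ensemble of \cite{ABJ}.

We assume that $\psi$ has half a derivative in the logarithmic scale:
\begin{equation}\label{eq6.B}
\int_0^1\frac{\varpi(\tau)}{\tau^2}\,d\tau<\infty, \qquad \varpi(\tau):=\int_0^\infty|\psi(e^\tau t)-\psi(t)|^2\,\frac{dt}t.
\end{equation}
For instance, this holds if $\psi$ is locally absolutely continuous and $\int t|\psi'(t)|^2dt<\infty$.

\begin{theorem}\label{thm6.A}
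Under conditions \eqref{eq6.A} and \eqref{eq6.B}, the affine ensemble $M[L_\psi]$ is not rigid. If, moreover, $\psi\ne0$ almost everywhere on $\R_+$, then $M[L_\psi]$ is equivalent to all its reduced Palm measures and is insertion and deletion tolerant.
\end{theorem}

\begin{proof}
\emph{Step} 1. Consider the Cayley transform
$$
z:=\frac{b+ia-i}{b+ia+i}=1-2\int_0^\infty e^{-s}e^{-as}e^{isb}\,ds,
$$
and put $u:=z/|z|$. Define an operator on $L^2(\R_+)$ by
$$
(Zf)(\xi):=f(\xi)-2\int_0^\xi e^{-s}f(\xi-s)\,ds.
$$
The Fourier transform turns $Z$ into multiplication by $(b-i)/(b+i)$ on $H^2(\R)$. So $Z$ is an isometry whose range has codimension $1$. We are going to prove that $uW-WZ$ is Hilbert--Schmidt.
\smallskip

\emph{Step} 2. Since $|u-z|=1-|z|$, passing to the unit disc $\D$ we obtain
$$
\Vert(u-z)W\Vert_\HS^2=\frac{\Vert\psi\Vert^2}{2\pi}\int_\D(1-|z|)^2\,\frac{4\,d^2z}{(1-|z|^2)^2}<\infty.
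$$

\emph{Step} 3. Division by $\sqrt a$ followed by the Fourier transform in $b$ identifies $L^2(E,\mu)$ with $L^2(\R;\mathfrak h)$, where $\mathfrak h:=L^2(\R_+,da/a)$. It sends $Wf$ to the function $f(\xi)\psi_\xi$, supported on $\xi>0$, where $\psi_\xi(a):=\overline{\psi(a\xi)}$. Hence $zW-WZ$ becomes the integral operator with the $\mathfrak h$-valued kernel
$$
2e^{-(\xi-\eta)}\big(\psi_\xi-e^{-a(\xi-\eta)}\psi_\eta\big), \qquad 0<\eta<\xi.
$$
Therefore,
$$
\Vert zW-WZ\Vert_\HS^2\le8\int_0^\infty e^{-2s}\int_0^\infty\Big(\Vert\psi_{\eta+s}-\psi_\eta\Vert_{\mathfrak h}^2+\Vert(1-e^{-as})\psi_\eta\Vert_{\mathfrak h}^2\Big)\,d\eta\,ds.
$$
The substitution $e^\tau=1+s/\eta$ gives
$$
\int_0^\infty\Vert\psi_{\eta+s}-\psi_\eta\Vert_{\mathfrak h}^2\,d\eta=s\int_0^\infty\frac{\varpi(\tau)\,d\tau}{4\sinh^2(\tau/2)},
$$
and the last integral converges by \eqref{eq6.B} and the bound $\varpi\le4$. Next,
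$$
\int_0^\infty\Vert(1-e^{-as})\psi_\eta\Vert_{\mathfrak h}^2\,d\eta=s\,\Vert\psi\Vert^2\int_0^\infty(1-e^{-a})^2\,\frac{da}{a^2}.
$$
Both expressions are finite multiples of $s$, so $zW-WZ$ is Hilbert--Schmidt.
\smallskip

\emph{Step} 4. By Steps 2 and 3, the isometries $uW$ and $WZ$ differ by a Hilbert--Schmidt operator. (This is \eqref{eq1.B} for the wavelet transforms $g_m$ of the Laguerre functions.) By Lemma \ref{lemma2.A}, $uL_\psi$ is close to a subspace of codimension $1$ in $L_\psi$. Thus Theorem \ref{thm5.A} applies, with index $1$.

The restriction of $Wf$ to a horizontal line is the Fourier integral of a function from $L^1(\R_+)$. It lies in $H^\infty(\R)$, and it determines $f$ if $\psi\ne0$ almost everywhere. In that case $L_\psi$ is of Hardy type.
\end{proof}

\begin{corollary}
Assume \eqref{eq6.A}, \eqref{eq6.B}, and that $\psi\ne0$ almost everywhere. For $M[L_\psi]$-almost every $\om$, the wavelets $\psi(a\xi)e^{-ib\xi}$, $b+ia\in\om$, remain complete in $L^2(\R_+)$ after any finite number of them is removed.
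\end{corollary}

\begin{proof}
By the theorem of Bufetov, Qiu and Shamov \cite{BQS}, for a continuous subspace $L$, $M[L]$-almost every configuration is a uniqueness set for $L$. Now use the relation $\Del^nM[L_\psi]\ll M[L_\psi]$.
\end{proof}

\section{The Landau measures}

\subsection{Magnetic Schr\"odinger operators}

Let $E=S$ be a complete, noncompact, simply connected, oriented smooth Riemannian surface with area measure $\mu$. We assume that its Gaussian curvature $\varkappa$ is bounded and its injectivity radius is positive. By the uniformization theorem, there is a holomorphic coordinate $z$ mapping $S$ onto $\C$ or onto $\D$. Accordingly, we call $S$ \emph{recurrent} or \emph{transient}.

Given a smooth real $1$-form $\theta$ and a bounded smooth real function $V$, put
\begin{equation}\label{eq7.A}
H:=\nabla^*\nabla+V, \qquad \nabla:=d-i\theta.
\end{equation}
The \emph{magnetic field} is the function $d\theta/d\mu$. Since $S$ is complete, $H$ is essentially selfadjoint on $C_c^\infty(S)$, and its form domain consists of all $f\in L^2$ with $\nabla f\in L^2$; see \cite{Gu}.

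A \emph{band} of $H$ is the spectral subspace $L$ of a bounded part of the spectrum that lies at a positive distance from the rest. By elliptic regularity, a band is a continuous subspace. If the metric, $\theta$ and $V$ are real-analytic, then so are all $f\in L$. Indeed, $\Vert H^nf\Vert\le C^n\Vert f\Vert$, and the Kotake--Narasimhan theorem \cite{KN} says that even the bound $C^{n+1}(2n)!$ implies analyticity.

Two forms $\theta$ with the same field differ by an exact form, so the corresponding bands differ by a twist. By \eqref{eq1.A}, neither $M[L]$ nor its Palm measures depend on this choice.

\begin{lemma}\label{lemma7.A}
Let $K$ be the projection onto a band of $H$. There is a constant $C$ such that
$$
\Vert fK\Vert_\HS\le C\Vert f\Vert_{L^2}, \qquad \Vert[f,K]\Vert_\HS\le C\Vert df\Vert_{L^2}.
$$
The first bound holds for all $f\in L^2$, and the second for all bounded smooth $f$ with $df\in L^2$.
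\end{lemma}

\begin{proof}
Let $\Delta\ge0$ be the Laplacian of $S$ and $p_t$ be its heat kernel. Under our assumptions, $p_t(x,x)\le C\max(1,t^{-1})$; see \cite{LY}. Hence
$$
\Vert f(\Delta+1)^{-1}\Vert_\HS^2=\int_S|f(x)|^2\int_0^\infty te^{-t}p_t(x,x)\,dt\,\mu(dx)\le C\Vert f\Vert_{L^2}^2.
$$
The diamagnetic inequality $|(\nabla^*\nabla+1)^{-1}g|\le(\Delta+1)^{-1}|g|$ (see \cite{Gu}) transfers this bound to $f(\nabla^*\nabla+1)^{-1}$, because pointwise domination does not increase the Hilbert--Schmidt norm. Therefore, for $R:=(H-\zeta)^{-1}$,
\begin{equation}\label{eq7.B}
\Vert fR\Vert_\HS\le C\Vert f\Vert_{L^2},
\end{equation}
uniformly for $\zeta$ in a compact subset of the resolvent set. The same holds for $R^*$. The operators $\nabla R$ and $\nabla R^*$ are uniformly bounded there.

Now let $f$ be bounded and smooth, with $df\in L^2$. For $g,g'\in L^2$ put $\alpha=Rg$ and $\beta=R^*g'$. By \eqref{eq7.B}, $\alpha\,df$ and $\beta\,d\bar f$ are square integrable, so $f\alpha$ and $\bar f\beta$ lie in the form domain. Then
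$$
([f,R]g,g')=(\nabla(f\alpha),\nabla\beta)-(\nabla\alpha,\nabla(\bar f\beta))=(\alpha\,df,\nabla\beta)-(\nabla\alpha,\beta\,d\bar f).
$$
Together with \eqref{eq7.B}, this gives $\Vert[f,R]\Vert_\HS\le C\Vert df\Vert_{L^2}$. Both claims follow, since $K$ is a contour integral of $R$.
\end{proof}

\begin{proposition}\label{prop7.A}
Let $L$ be a band of $H$.

{\rm(i)} If $S$ is recurrent, then $M[L]$ is rigid.

{\rm(ii)} If $S$ is transient and $u=z/|z|$, then $[u,K]$ is Hilbert--Schmidt, $KzK|_L$ is Fredholm, and
\begin{equation}\label{eq7.C}
\ind(L,uL)=-\ind(KzK|_L).
\end{equation}
\end{proposition}

\begin{proof}
The norm $\Vert df\Vert_{L^2}$ is conformally invariant, so it can be computed in the flat metric $|dz|^2$.

(i) On $\C$, logarithmic cutoffs give smooth compactly supported real functions $f$ that equal $1$ on a prescribed compact set and have arbitrarily small $\Vert df\Vert_{L^2}$. The variance of $\sum_{x\in\om}f(x)$ equals $\frac12\Vert[f,K]\Vert_\HS^2$, so it is arbitrarily small as well. By the criterion of Ghosh and Peres \cite[Theorem 6.1]{GP}, the existence of such functions implies rigidity.

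(ii) Let $v$ be a smooth function on the closed disc that equals $u$ for $|z|\ge\frac12$. Then $dv\in L^2$ and $u-v\in L^2(S,\mu)$, so $[u,K]$ is Hilbert--Schmidt by Lemma \ref{lemma7.A}. Next, $z-u$ is a uniform limit of bounded compactly supported functions on $S$, so $(z-u)K$ is compact. It remains to apply \eqref{eq2.D}.
\end{proof}

For transient $S$, we call the integer \eqref{eq7.C} the \emph{index of the band}. It is additive over disjoint parts of the spectrum, since the off-diagonal blocks of $u$ are compact. It is also unchanged under a deformation $H+tV'$, $0\le t\le1$, with $V'$ bounded and smooth, as long as the endpoints of the spectral interval stay in the resolvent set. Indeed, the projections $K_t$ and the Fredholm operators $K_tzK_t+1-K_t$ are then norm continuous in $t$.

\subsection{The ladder relations and the index of a Landau band}

The computation below uses the classical Maass raising and lowering operators. For constant curvature, compare \cite{AP} and \cite{LT}.

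Write the metric as $e^{2\varphi}|dz|^2$ and put $\Delta_0=4\partial\bar\partial$, so that $\varkappa=-e^{-2\varphi}\Delta_0\varphi$. Choose a smooth real function $h$ with $\Delta_0h=e^{2\varphi}$. Subtracting a harmonic polynomial, we may assume that $h=c|z|^2+O(|z|^3)$ at $0$, with $c>0$. For $B>0$ and $k=0,1,2,\dots$ set
$$
h_k:=Bh-k\varphi, \qquad \theta_k:=-\partial_yh_k\,dx+\partial_xh_k\,dy, \qquad z=x+iy.
$$
The field of $\theta_k$ equals $B+k\varkappa$. If the metric is real-analytic, then so are $z$, $\varphi$, $h$ and $\theta_k$.

Let $H_k$ be the operator \eqref{eq7.A} with $\theta=\theta_k$ and $V=0$. Expanding the products, one checks that
\begin{align*}
H_k&=-4e^{-2\varphi}e^{h_k}\,\partial\,e^{-2h_k}\,\bar\partial\,e^{h_k}+(B+k\varkappa)\\
&=-4e^{-2\varphi}e^{-h_k}\,\bar\partial\,e^{2h_k}\,\partial\,e^{-h_k}-(B+k\varkappa).
\end{align*}
Let $D_k$ be the closure of the operator $2e^{-\varphi-h_k}\,\bar\partial\,e^{h_k}$ defined on $C_c^\infty(S)$. Its formal adjoint in $L^2(S,\mu)$ is $-2e^{h_k-2\varphi}\,\partial\,e^{\varphi-h_k}$. Setting $P_k:=H_k-B-k\varkappa$, we obtain the ladder relations
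\begin{equation}\label{eq7.D}
D_k^*D_k=P_k, \qquad D_kD_k^*=P_{k+1}+2B+2(k+1)\varkappa.
\end{equation}
By essential selfadjointness, they hold as identities of selfadjoint operators.

\begin{lemma}\label{lemma7.B}
Let $S$ be transient.

{\rm(i)} If $L=\ker P_k$ is nonzero, then $KzK|_L$ is Fredholm of index $-1$.

{\rm(ii)} Let $L$ and $L'$ be the spectral subspaces of $D_k^*D_k$ and $D_kD_k^*$ for the same compact subset of $(0,\infty)$, and let $K,K'$ be their projections. Then $KzK|_L$ and $K'zK'|_{L'}$ are similar.
\end{lemma}

\begin{proof}
(i) The space $L$ consists of all square integrable functions $e^{-h_k}F$ with $F$ holomorphic on $\D$. Multiplication by $z$ is injective on $L$, and its range is the subspace $F(0)=0$, because division by $z$ preserves square integrability there. Repeated division of a nonzero element produces one with $F(0)\ne0$. So the range has codimension $1$.

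(ii) By the polar decomposition, $D_k$ is an isomorphism of $L$ onto $L'$, and $K'D_kf=D_kKf$ for all $f$ in the domain of $D_k$. Since $z$ is bounded and holomorphic, it preserves that domain and commutes with $D_k$. Hence $K'zD_kf=D_kKzf$ for $f\in L$.
\end{proof}

\begin{proposition}\label{prop7.B}
Let $V$ be a bounded smooth real function and $m\ge0$ be an integer. For all large $B$, the points $2mB$ and $(2m+2)B$ do not belong to the spectrum of $H_0+V$. If $S$ is transient, the band of $H_0+V$ lying between these points has index $1$.
\end{proposition}

\begin{proof}
\emph{Step} 1. Below, $k$ and $j$ range over a fixed finite set of nonnegative integers, and the constants $C$ do not depend on $B$. The nonzero spectra of $D_k^*D_k$ and $D_kD_k^*$ coincide. By \eqref{eq7.D},
$$
\spec P_k\subset\{0\}\cup\big(\spec P_{k+1}+[2B-C,2B+C]\big).
$$
Since all $P_k$ are nonnegative, induction on $j$ gives
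$$
\spec P_k\subset\{0\}\cup\bigcup_{1\le i\le j}[2iB-C,2iB+C]\cup[(2j+2)B-C,\infty).
$$
So, for large $B$, the points $(2j\pm1)B$ are at distance at least $B-C$ from $\spec P_k$. As $H_0+V=P_0+B+V$, this proves the first claim.

Denote by $L_{k,j}$ the band of $P_k$ between $(2j-1)B$ and $(2j+1)B$. The deformation $P_0+tV$ reduces the second claim to the statement that $L_{0,m}$ has index $1$.
\smallskip

\emph{Step} 2. Let $j\ge1$. By Lemma \ref{lemma7.B}(ii), $L_{k,j}$ has the same index as the band of $D_kD_k^*$ between the same points. The deformation $P_{k+1}+2B+2t(k+1)\varkappa$ joins the latter band to $L_{k+1,j-1}$. It follows that $L_{0,m}$ has the same index as $L_{m,0}=\ker P_m$.
\smallskip

\emph{Step} 3. By Lemma \ref{lemma7.B}(i), it remains to check that $\ker P_m\ne0$. Take $\chi\in C_c^\infty(S)$ equal to $1$ near $z=0$ and supported in the region where $h\ge c|z|^2/2$. For $f=\chi e^{-h_m}$ we have $\Vert f\Vert^2\ge C^{-1}B^{-1}$, while $D_mf=2e^{-\varphi-h_m}\bar\partial\chi$ is exponentially small as $B\to\infty$. Thus, for large $B$, the spectrum of $P_m$ meets $[0,1]$. By Step 1, $0$ is then an isolated point of the spectrum, hence an eigenvalue.
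\end{proof}

\subsection{The dichotomy}

The band from Proposition \ref{prop7.B} is the $m$th \emph{Landau band} of the operator with constant field $B$ and potential $V$. For a nonempty finite set $J\subset\{0,1,2,\dots\}$, let $L_J$ be the sum of the Landau bands with numbers $m\in J$. We count $M[L_J]$ itself as the Palm measure of order $0$.

\begin{theorem}\label{thm7.A}
Let $S$ be a complete noncompact simply connected surface with bounded curvature and positive injectivity radius, and let $V$ and $J$ be as above. For all sufficiently large $B$ the following holds.

{\rm(i)} If $S$ is recurrent, then $M[L_J]$ is rigid and its reduced Palm measures of distinct orders are mutually singular. If, moreover, the metric and $V$ are real-analytic, then the reduced Palm measures of the same order are equivalent.

{\rm(ii)} If $S$ is transient, then $M[L_J]$ is not rigid. If, moreover, the metric and $V$ are real-analytic, then $M[L_J]$ is equivalent to all its reduced Palm measures and is insertion and deletion tolerant.
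\end{theorem}

\begin{remark}
The size of $B$ is used only to separate the bands and to compute their index. Claim (i) holds for any band of any operator \eqref{eq7.A}, and claim (ii) holds for any band with a nonzero index. The form $\theta$ is then included among the data that are assumed real-analytic.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm7.A}]
(i) Rigidity is Proposition \ref{prop7.A}(i), and singularity follows from Corollary \ref{cor3.A}. For real-analytic data, the equivalence follows from Corollary \ref{cor4.A} when the band is infinite-dimensional. For a finite-dimensional band it is immediate, since the Palm measures then have nonzero real-analytic densities on a power of $S$.

(ii) By Propositions \ref{prop7.A}(ii) and \ref{prop7.B}, the function $u=z/|z|$ has a Hilbert--Schmidt commutator with the projection onto $L_J$, and $\ind(L_J,uL_J)=\#J\ne0$. For real-analytic data, $L_J$ is regular of analytic type. So Theorem \ref{thm5.A} applies.
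\end{proof}

\subsection{The hyperbolic plane}

Let $\varkappa\equiv-1$ and $B>\frac12$. The spectrum of $H_0$ consists of the half-line $[B^2+\frac14,\infty)$ and of the isolated eigenvalues
$$
(2m+1)B-m(m+1), \qquad 0\le m<B-\tfrac12;
$$
see \cite{Co}. The eigenspaces are the hyperbolic Landau levels. The determinantal measures of single levels are the hyperbolic-type point processes of \cite{DL}.

\begin{theorem}\label{thm7.B}
Let $B>\frac12$, and let $L$ be the sum of any nonempty collection of hyperbolic Landau levels. Then $M[L]$ is not rigid, is equivalent to all its reduced Palm measures, and is insertion and deletion tolerant.
\end{theorem}

\begin{proof}
Fix an integer $m$ with $0\le m<B-\frac12$, and put
$$
\epsilon_k:=2\sum_{k<i\le m}(B-i), \qquad N_k:=\ker(P_k-\epsilon_k), \qquad 0\le k\le m.
$$
Then $N_0$ is the $m$th level and $N_m=\ker P_m$. For $k<m$ we have $\epsilon_k>0$, and \eqref{eq7.D} shows that $N_{k+1}=\ker(D_kD_k^*-\epsilon_k)$. By Lemma \ref{lemma7.B}(ii), the compressions of $z$ to $N_0,\dots,N_m$ are all similar. In particular, $N_m\ne0$, and Lemma \ref{lemma7.B}(i) shows that the band $N_0$ has index $1$.

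Thus the index of $L$ equals the number of levels in it. Since $L$ is regular of analytic type, the theorem follows from Proposition \ref{prop7.A}(ii) and Theorem \ref{thm5.A}.
\end{proof}

\begin{thebibliography}{BQS}

\bibitem[ABJ]{ABJ} L. D. Abreu, P. Balazs, S. Jak\v si\'c, The affine ensemble: determinantal point processes associated with the $ax+b$ group. J. Math. Soc. Japan 75 (2023); arXiv:2210.08214.

\bibitem[AP]{AP} J. E. Avron, A. Pnueli, Landau Hamiltonians on symmetric spaces. In: Ideas and Methods in Quantum and Statistical Physics, Cambridge Univ. Press, 1992.

\bibitem[AvSS]{ASS} J. E. Avron, R. Seiler, B. Simon, Charge deficiency, charge transport and comparison of dimensions. Comm. Math. Phys. 159 (1994).

\bibitem[BES]{BES} J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect. J. Math. Phys. 35 (1994).

\bibitem[BFQ]{BFQ} A. I. Bufetov, S. Fan, Y. Qiu, Equivalence of Palm measures for determinantal point processes governed by Bergman kernels. Probab. Theory Related Fields 172 (2018); arXiv:1703.08978.

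\bibitem[BO]{BO} A. I. Bufetov, G. Olshanski, A hierarchy of Palm measures for determinantal point processes with gamma kernels. arXiv preprint, 2019.

\bibitem[BQ]{BQ} A. I. Bufetov, Y. Qiu, Determinantal point processes associated with Hilbert spaces of holomorphic functions. Comm. Math. Phys. 351 (2017); arXiv:1411.4951.

\bibitem[BQS]{BQS} A. I. Bufetov, Y. Qiu, A. Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture. J. Eur. Math. Soc. 23 (2021).

\bibitem[Co]{Co} A. Comtet, On the Landau levels on the hyperbolic plane. Ann. Physics 173 (1987).

\bibitem[DL]{DL} N. Demni, P. Lazag, The hyperbolic-type point process. J. Math. Soc. Japan 71 (2019).

\bibitem[Gh]{Gh} S. Ghosh, Palm measures and rigidity phenomena in point processes. Electron. Commun. Probab. 21 (2016); arXiv:1509.00898.

\bibitem[GK]{GK} S. Ghosh, M. Krishnapur, Rigidity hierarchy in random point fields: random polynomials and determinantal processes. Comm. Math. Phys. 388 (2021); arXiv:1510.08814.

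\bibitem[GP]{GP} S. Ghosh, Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. Duke Math. J. 166 (2017); arXiv:1211.2381.

\bibitem[Gu]{Gu} B. G\"uneysu, Covariant Schr\"odinger Semigroups on Riemannian Manifolds. Birkh\"auser, 2017.

\bibitem[HS]{HS} A. E. Holroyd, T. Soo, Insertion and deletion tolerance of point processes. Electron. J. Probab. 18 (2013); arXiv:1007.3538.

\bibitem[Ko]{Ko} Yu. A. Kordyukov, Determinantal point processes associated with the Bochner--Schr\"odinger operator. arXiv:2605.13575.

\bibitem[La]{La} R. B. Laughlin, Quantized Hall conductivity in two dimensions. Phys. Rev. B 23 (1981).

\bibitem[LY]{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator. Acta Math. 156 (1986).

\bibitem[LT]{LT} M. Ludewig, G. C. Thiang, Gaplessness of Landau Hamiltonians on hyperbolic half-planes via coarse geometry. Comm. Math. Phys. 386 (2021); arXiv:2009.07688.

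\bibitem[Ma]{Ma} O. Macchi, The coincidence approach to stochastic point processes. Adv. Appl. Probab. 7 (1975).

\bibitem[OS]{OS} H. Osada, T. Shirai, Absolute continuity and singularity of Palm measures of the Ginibre point process. Probab. Theory Related Fields 165 (2016); arXiv:1406.3913.

\bibitem[QW]{QW} Y. Qiu, K. Wang, Rigidity of determinantal point processes on the unit disc with sub-Bergman kernels. arXiv:2001.07361.

\bibitem[SS]{SS} D. Shale, W. F. Stinespring, Spinor representations of infinite orthogonal groups. J. Math. Mech. 14 (1965).

\bibitem[Sh]{Sh} T. Shirai, Ginibre-type point processes and their asymptotic behavior. J. Math. Soc. Japan 67 (2015).

\bibitem[ST]{ST} T. Shirai, Y. Takahashi, Random point fields associated with certain Fredholm determinants. I. Fermion, Poisson and boson point processes. J. Funct. Anal. 205 (2003).

\bibitem[So]{So} A. Soshnikov, Determinantal random point fields. Russian Math. Surveys 55 (2000).

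\end{thebibliography}

\end{document}
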